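\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\left\langle #1\right\rangle_q}

\begin{document}

\title{The Optical Depth of AdS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Loops have been argued to damp timelike propagators in the IR region of the Poincar\'e patch as $e^{-c(pz)^n}$, with $n=1$, $2$ or $4$. We determine the attenuation of a scalar field without the approximations behind these laws, and find that they do not hold. In exact AdS$_{d+1}$ the optical depth has a finite limit at the horizon. We express it through the K\"all\'en--Lehmann weights, with a uniform error bound, both nonperturbatively and term by term in the Born series. We then compute the absorption that does occur. For a heavy field dressed by the resummed cubic bubble in AdS$_5$, the damping exponent is $\frac{\lambda^2}{256\pi k}\arccos\frac{\alpha}{pz}$. Finally, we prove a sum rule that bounds the averaged timelike optical depth by the spacelike one in any warped background, with or without branes. It excludes a damping $e^{-cp^n}$ at large $p$ precisely when $n\geq1$, and it limits how far below the cutoff of an effective theory opacity can set in.
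\end{abstract}

\section{Introduction}

In flat space, the amplitude for a particle of width $\Gamma$ to survive for a proper time $t$ falls as
\begin{equation}\label{eq:flat}
e^{-\Gamma t/2}\,.
\end{equation}
Since proper time is unlimited, any nonzero width eventually makes the vacuum opaque to the particle. What takes the place of Eq.~\eqref{eq:flat} for a wave that falls towards the Poincar\'e horizon of anti-de Sitter (AdS) space?

The question matters for effective field theory (EFT). In AdS with curvature $k$, an EFT with cutoff $\Lambda$ is expected to fail at $pz\sim\Lambda/k$, and it was suggested in \cite{APR} that this region may be inaccessible. A loop-induced damping $e^{-cpz}$ was proposed in \cite{F19} and used in \cite{BFT,CFT}. The most detailed analysis is by Costantino and Fichet \cite{CF}. They computed the imaginary part of the bubble self-energy exactly and inserted it into a WKB and saddle-point scheme. In AdS$_5$ they obtained damping exponents growing as $\log pz$, $(pz)^2$ and $(pz)^4$. They concluded that space turns opaque at $pz\propto\sqrt{\Lambda/k}$, parametrically before the EFT fails.

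A separate line of work concerns the structure of AdS two-point functions. The K\"all\'en--Lehmann (KL) representation is due to \cite{DF}, and the weights of the bubble were found in \cite{BEGMP,FK}. Ref.~\cite{BEGMP} also obtained a finite decay probability at lowest order, with a flat limit proportional to the golden-rule rate. The Born series was summed in spectral form in \cite{CDK,CF} and rewritten as a sum of free propagators in \cite{F21}. Loops change only the dimension and normalization of a boundary-to-bulk propagator \cite{F21,BBMS}.

The last fact is already in tension with opacity, although to our knowledge this has not been pointed out. It does not settle the matter. When both endpoints are in the bulk, infinitely many dimensions contribute, and the large-$pz$ expansion is not uniform in the dimension. When branes are present, the isometries are lost altogether. This work treats both situations.

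\subsection{Preliminary Observations}

Two heuristic remarks indicate what to expect. First, a massive particle reaches the Poincar\'e horizon from its turning point in the finite proper time $\pi/2k$. This suggests that the exponent in Eq.~\eqref{eq:flat} saturates. The quantity $pz$ measures a boost, which cannot increase a decay rate in an invariant vacuum.

Second, a propagator between two fixed positions is a causal filter in the frequency $p$. By the Paley--Wiener criterion \cite{PW}, such a filter cannot have a Gaussian cutoff. The same idea underlies the bounds on electromagnetic absorbers in \cite{Rozanov}. It makes no use of the AdS isometries.

\subsection{Summary of Results}

We define the optical depth as $\tau=\log|G^{(0)}/G|$, where $G^{(0)}$ and $G$ are the free and dressed propagators between $z$ and $z'>z$.

\begin{itemize}
\item In exact AdS$_{d+1}$, $\tau$ tends to an explicit finite limit as $pz'\to\infty$, with an $O(1/pz')$ remainder (Result 1). This covers all three scalar bubbles of \cite{CF}. The growing exponents found there are absent, and we identify the step that produces them.

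\item A wave that travels from the horizon to the boundary and back has a $p$-independent reflection coefficient, given exactly by the KL weights (Result 2). We evaluate it in closed form at one loop in AdS$_5$.

\item For the resummed cubic bubble in AdS$_5$, we derive the damping law of a heavy field at any fixed $\lambda^2/k$ (Result 3).

\item In any warped background, positivity and causality bound a momentum average of $\tau$ by its value at one spacelike momentum (Result 4). A second form of the bound involves $\tau$ only below the cutoff (Result 5).
\end{itemize}

The metric is a fixed background throughout, and we do not recompute the graviton loop of \cite{CF}. The exact expressions for $\im\Pi$ in that reference are not in question.

\subsection{Outline}

Sec.~\ref{se:setup} fixes the conventions and the class of propagators. Sec.~\ref{se:IR} treats the limit towards the horizon, and Sec.~\ref{se:abs} computes the absorption. The sum rule is derived in Sec.~\ref{se:sum}, and Sec.~\ref{se:con} concludes. The Bessel estimates are proved in App.~\ref{app:Bessel}.

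\section{The Dressed Scalar in AdS$_{d+1}$}\label{se:setup}

\subsection{Free Propagator}

The metric is
\begin{equation}\label{eq:metric}
ds^2=a(z)^2\,(dt^2-d\vec r^{\,2}-dz^2)\,,
\end{equation}
with $a=1/kz$ in AdS. The field $\Phi$ has $m^2=(\alpha^2-d^2/4)k^2$, with $\alpha>0$. We Fourier transform in $(t,\vec r)$ and remove the warp factors by writing $G=-i[a(z)a(z')]^{(1-d)/2}g$.

Let $q=\sqrt{-p^2}$ with $\re q>0$. The Feynman propagator at timelike momentum is the boundary value at $q=-ip$. We always take $z<z'$ and set
\begin{equation}
x=pz\,,\qquad y=pz'\,.
\end{equation}
With $H_\nu\equiv H^{(1)}_\nu$, the free propagator with mass parameter $\nu$ is
\begin{equation}\label{eq:free}
g_\nu=\sqrt{zz'}\,I_\nu(qz)K_\nu(qz')=\frac{i\pi}{2p}\sqrt{xy}\,J_\nu(x)H_\nu(y)\,.
\end{equation}
The optical depth is $\tau=\log|g_\alpha/g|$. It corresponds to $-S$ in the notation of \cite{CF}.

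\subsection{K\"all\'en--Lehmann Representation}\label{se:KL}

We call $g$ \emph{admissible} if, for real $q>0$,
\begin{equation}\label{eq:KL}
g=\int d\rho(\nu)\,g_\nu\,,\qquad
M(r)\equiv\int d|\rho|(\nu)\,r^{\re\nu}<\infty\quad\text{for all }0<r<1\,.
\end{equation}
Here $\rho$ is a complex measure on a half-strip $\re\nu\geq0$, $|\im\nu|\leq b$. At large $\re\nu$ one has $g_\nu\sim\sqrt{zz'}\,(z/z')^\nu/2\nu$, locally uniformly in $q\neq0$ with $\re q\geq0$. Hence Eq.~\eqref{eq:KL} continues under the integral to timelike momentum. Two cases are of interest.

\paragraph{Unitary theories.} In an invariant vacuum the full propagator has the form \eqref{eq:KL}, with $\rho$ a positive measure on real $\nu$ \cite{DF}. It is supported on the dimensions $d/2+\nu$ of the primaries created by $\Phi$, which we take to have $\nu\geq0$. The condition on $M(r)$ states only that the representation converges for $z\neq z'$.

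\paragraph{Terms of the Born series.} In the conformal spectral representation \cite{CDK,CF},
\begin{equation}\label{eq:spec}
g=\frac1{\pi i}\int_{-i\infty}^{i\infty}d\nu\,\nu F(\nu)\,g_\nu\,,\qquad
F(\nu)=\frac1{\alpha^2-\nu^2-\Sigma(\nu)}\,,
\end{equation}
where the even function $\Sigma$ is the spectral self-energy. The $n$-th Born term has $F_n=\Sigma^n/(\alpha^2-\nu^2)^{n+1}$. Suppose that in $\re\nu\geq0$ the function $\Sigma$ is analytic off a real half-line $[\epsilon,\infty)$, $\epsilon>0$, and polynomially bounded beyond any fixed distance from it. Then every Born term is admissible.

To see this, use the formula \cite{Lebedev}
\begin{equation}
I_\nu(u)K_\nu(u')=\frac12\int_{\log(u'/u)}^\infty dt\,e^{-\nu t}J_0\Big(\sqrt{2uu'\cosh t-u^2-u'^2}\Big)\,,\qquad 0<u<u'\,.
\end{equation}
It gives $|g_\nu|\leq C(z/z')^{\re\nu}$ for $\re\nu\geq0$ and fixed real $q$. Write $F_n=(\alpha^2-\nu^2)^N\tilde F$, with $\tilde F=O(\nu^{-4})$. For $\tilde F$ the contour in Eq.~\eqref{eq:spec} can be folded onto the boundary of a half-strip enclosing the singularities. Now apply the Klein--Gordon operator $N$ times. At $z\neq z'$ each application multiplies $g_\nu$ by $\alpha^2-\nu^2$, in units of $k^2$. We obtain Eq.~\eqref{eq:KL} with $d\rho=\nu F_n\,d\nu/\pi i$ on the folded contour. This density grows at most polynomially, so $M(r)$ is finite.

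\subsection{Bubble Diagrams}

The couplings considered in \cite{CF} are $\lambda\Phi\Phi_1\Phi_2-\zeta\Phi\,\partial_M\Phi_1\partial^M\Phi_2$. The product of the Euclidean position-space propagators of $\Phi_1$ and $\Phi_2$ equals $k^{d-1}\sum_{l\geq0}a_lG_{\mu_l}$ \cite{BEGMP,FK}. With $h=d/2$ and $\beta=\alpha_1+\alpha_2$, one has $\mu_l=\beta+h+2l$ and
\begin{equation}\label{eq:al}
a_l=\frac{\mu_l}{2\pi^h}\,
\frac{\Gamma(l+h)\Gamma(l+\alpha_1+h)\Gamma(l+\alpha_2+h)\Gamma(2l+\beta+1)\Gamma(l+\beta+h)}
{\Gamma(h)\,l!\,\Gamma(l+\alpha_1+1)\Gamma(l+\alpha_2+1)\Gamma(2l+\beta+d)\Gamma(l+\beta+1)}\,.
\end{equation}
These weights grow as $l^{d-2}$.

On free internal lines, $2\,\partial_M\Phi_1\partial^M\Phi_2=(\Box+m_1^2+m_2^2)(\Phi_1\Phi_2)$. The $\lambda^2$, $\lambda\zeta$ and $\zeta^2$ bubbles therefore combine into
\begin{equation}\label{eq:Sigma}
\Sigma(\nu)=k^{d-5}v(\nu)^2\sum_l\frac{a_l}{\mu_l^2-\nu^2}\,,\qquad
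v(\nu)=\lambda+\frac\zeta2\left[k^2(\nu^2-h^2)-m_1^2-m_2^2\right].
\end{equation}
The sum is defined with finitely many subtractions, and contact terms add a polynomial in $\nu^2$. This $\Sigma$ satisfies the conditions of Sec.~\ref{se:KL}.

\section{Transparency of the IR Region}\label{se:IR}

\subsection{The Limit Towards the Horizon}

\noindent\textbf{Result 1.} \emph{Let $g$ be admissible and fix $y_0>0$. For $0<x<y_0\leq y$,}
\begin{equation}\label{eq:R1}
g=\frac ip\sqrt{\frac{\pi x}2}\;e^{i(y-\pi/4)}\,\big[T(x)+E(x,y)\big]\,,\qquad
T(x)=\int d\rho(\nu)\,e^{-i\pi\nu/2}J_\nu(x)\,,
\end{equation}
\emph{where $|E|\leq C\,M(x/y_0)/y$ and $C$ depends only on $b$ and $y_0$.}

\emph{Suppose in addition that $\rho=Z\delta_{\nu_0}+\rho'$, with $\nu_0$ real, $Z\neq0$, and $\rho'$ supported in $\re\nu\geq\nu_0+\delta$ for some $\delta>0$. Then, with $C'$ independent of $x$ and $y$,}
\begin{equation}\label{eq:R1b}
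\left|\frac{g}{Zg_{\nu_0}}-1\right|\leq C'x^\delta\qquad\text{for all }x\leq\tfrac12,\ y\geq1\,.
\end{equation}

\noindent\emph{Proof.} Define $h_\nu$ by
\begin{equation}\label{eq:h}
H_\nu(y)=\sqrt{\frac2{\pi y}}\;e^{i(y-\pi\nu/2-\pi/4)}\,h_\nu(y)\,.
\end{equation}
Eqs.~\eqref{eq:free} and \eqref{eq:KL} give Eq.~\eqref{eq:R1}, with $E=\int d\rho\,e^{-i\pi\nu/2}J_\nu(x)[h_\nu(y)-1]$. Let $\nu_r=\re\nu$. In App.~\ref{app:complex} we show that throughout the half-strip
\begin{equation}\label{eq:L1}
|J_\nu(x)|\leq C\,\frac{(x/2)^{\nu_r}}{\Gamma(\nu_r+1)}\,,\qquad
|h_\nu(y)-1|\leq\frac Cy\left(\frac2{y_0}\right)^{\nu_r}\Gamma(\nu_r+1)\,.
\end{equation}
The Gamma functions cancel in the product, which is at most $C(x/y_0)^{\nu_r}/y$. Integration against $|\rho|$ gives the bound on $E$.

For the second statement, apply these estimates to $\rho'$ with $y_0=1$, and let $M'$ be the corresponding $M$. The contribution of $\rho'$ to $T+E$ is at most $CM'(x)\leq C(2x)^{\nu_0+\delta}M'(\frac12)$. The contribution of the atom has modulus $|ZJ_{\nu_0}(x)h_{\nu_0}(y)|\geq c\,x^{\nu_0}$, with $c>0$. This is because $J_{\nu_0}$ has no zero in $(0,\frac12]$, while $h_{\nu_0}$ has no positive zero and tends to $1$. The ratio gives Eq.~\eqref{eq:R1b}. \hfill$\square$

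\medskip
The function $T$ is analytic for $x>0$. Under the gap assumption it is nonzero at small $x$. The same holds for any nonzero positive $\rho$, because the weight $J_\nu(x)\,d\rho$ concentrates at the bottom of the support as $x\to0$, so the phases cannot cancel. In either case, outside a discrete set of $x$,
\begin{equation}\label{eq:tauinf}
\tau(x,y)=\log\left|\frac{J_\alpha(x)}{T(x)}\right|+O\!\left(\frac1y\right).
\end{equation}

Now let the physical $\alpha$ be the lowest point of the spectrum, isolated and with weight $Z$. Eq.~\eqref{eq:R1b} gives $\tau=-\log Z+O(x^\delta)$ in the whole regime $pz\ll1\ll pz'$ studied in \cite{CF}. Dressing reduces there to a wavefunction renormalization, however deep in the IR the second endpoint lies.

\subsection{One Bubble Insertion}

Take $\alpha\notin\{\mu_l\}$ and renormalize the mass so that $\Sigma(\alpha)=0$. Then $F_1$ has only simple poles, at $\alpha$ and at the $\mu_l$. Their residues give, to second order in the couplings,
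\begin{equation}\label{eq:wl}
\rho=Z\delta_\alpha+\sum_lw_l\,\delta_{\mu_l}\,,\qquad
w_l=\frac{k^{d-5}\,v(\mu_l)^2\,a_l}{(\mu_l^2-\alpha^2)^2}\,.
\end{equation}
This is the operator mixing described in \cite{F21}. By Result 1, the one-loop optical depth is
\begin{equation}\label{eq:oneloop}
\tau^{(1)}=1-Z-\cos\frac{\pi(\mu_0-\alpha)}2\,\sum_l(-1)^lw_l\,\frac{J_{\mu_l}(x)}{J_\alpha(x)}+O\!\left(\frac1y\right).
\end{equation}
At this same order, Ref.~\cite{CF} finds terms proportional to $\lambda^2\log y$, $\lambda\zeta\,y^2$ and $\zeta^2y^4$. Eq.~\eqref{eq:oneloop} shows that all three coefficients vanish. No assumption on the UV completion is involved.

\subsection{Aside on the Saddle-Point Approximation}

The origin of the discrepancy can be seen directly. Ref.~\cite{CF} retains only $\im\Pi$ and writes the WKB exponent as
\begin{equation}
S'(z)=-\frac1{2p}\int du\,(k^2zu)^{\frac{d-1}2}\,\im\Pi(z,u)\,e^{ip(u-z)}\,.
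\end{equation}
For the $\lambda^2$ bubble in AdS$_5$, the kernel in Sec.~5.4.1 of that reference becomes, at large $pz$ and fixed $\ell=u-z$,
\begin{equation}
(k^2zu)^{3/2}\,\im\Pi\simeq\frac{\lambda^2}{16\pi^3kz}\,\frac{\sin^2(p\ell/2)}{\ell^2}\,.
\end{equation}
Its Fourier transform has compact support:
\begin{equation}
\int_{-\infty}^\infty d\ell\,\frac{\sin^2(p\ell/2)}{\ell^2}\,e^{i\kappa\ell}=\frac\pi2\max(p-|\kappa|,0)\,.
\end{equation}
The exponent probes $\kappa=p$, where this vanishes. The saddle-point step replaces the kernel by a multiple of $e^{-p^2\ell^2/12}$, whose transform is proportional to $e^{-3\kappa^2/p^2}$ and never vanishes. The factor $e^{-3}$ in the result of \cite{CF} is thus the tail of a Gaussian, evaluated at a zero of the function it approximates. The derivative and graviton bubbles are treated there by the same replacement.

\section{Absorption in the Conformally Flat Region}\label{se:abs}

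We now let both endpoints satisfy $x,y\gg1$. The identity $J_\nu=\frac12(H^{(2)}_\nu+H^{(1)}_\nu)$ splits Eq.~\eqref{eq:free} as $g_\nu=g_\nu^{\rm dir}+g_\nu^{\rm ref}$. The first term travels directly from $z$ to $z'$, and the second is first reflected on the boundary side. We use two bounds from App.~\ref{app:real}, valid for real $\nu\geq0$ and $0<x<y$:
\begin{align}
\sqrt{xy}\,|J_\nu(x)H_\nu(y)|&\leq C\sqrt x\,,\label{eq:L2a}\\
\sqrt{xy}\,|J_\nu(x)H_\nu(y)|&\leq\frac2\pi\left(1-\frac{\nu^2}{x^2}\right)^{-1/2}\quad\text{if }x>\nu\,.\label{eq:L2b}
\end{align}
Here $C$ is an absolute constant.

\subsection{The Reflection Coefficient}

\noindent\textbf{Result 2.} \emph{Let $\rho$ be a probability measure on $[0,\infty)$ with $\int d\rho\,\nu^{1/2}<\infty$. As $x\to\infty$, uniformly in $y>x$,}
\begin{equation}\label{eq:R2}
g=\frac i{2p}\left[e^{i(y-x)}-iR\,e^{i(y+x)}+o(1)\right],\qquad R=\int d\rho(\nu)\,e^{-i\pi\nu}\,.
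\end{equation}

\noindent\emph{Proof.} For a single $\nu$ this follows from Eq.~\eqref{eq:h} and $h_\nu\to1$. Using Eq.~\eqref{eq:L2a} for $x\leq2\nu$ and Eq.~\eqref{eq:L2b} for $x>2\nu$, we get $p|g_\nu|\leq C(1+\nu)^{1/2}$. Dominated convergence completes the proof. \hfill$\square$

\medskip
The fraction of coherent intensity lost in a round trip is $1-|R|^2$, independently of $p$. It vanishes if and only if all dimensions in $\rho$ differ by even integers. If one dimension has weight $Z$, then $|R|\geq2Z-1$.

For $\zeta=0$ and $d\leq4$ the weights \eqref{eq:wl} meet the moment condition, and unit mass fixes $Z=1-\sum_lw_l$. At one loop,
\begin{equation}\label{eq:Rloop}
1-|R|^2=4\sin^2\frac{\pi(\mu_0-\alpha)}2\,\sum_lw_l\,.
\end{equation}

\subsection{The Cubic Bubble in AdS$_5$}

We specialize to the first example of \cite{CF}, namely $d=4$, $\zeta=0$ and $\alpha_1=\alpha_2=\frac12$. Then $\mu_l=2l+3$, and Eq.~\eqref{eq:al} reduces to $a_l=\mu_l^2/32\pi^2$. Define
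\begin{equation}
\gamma=\frac{\lambda^2}{128\pi k}\,.
\end{equation}
We use the sum over positive odd integers $\sum_\mu(\mu^2-\nu^2)^{-1}=\frac\pi{4\nu}\tan\frac{\pi\nu}2$. With one subtraction at $\nu=0$, Eq.~\eqref{eq:Sigma} becomes
\begin{equation}\label{eq:Sigma5}
\Sigma(\nu)=\frac{4\gamma}\pi\sum_l\frac{\nu^2}{\mu_l^2-\nu^2}
=\gamma\,\nu\tan\frac{\pi\nu}2-\frac{4\gamma}\pi\,\frac{\nu^2}{1-\nu^2}\,.
\end{equation}
The derivative of the same sum evaluates Eq.~\eqref{eq:Rloop}. To first order in $\gamma$,
\begin{equation}\label{eq:R5d}
1-|R|^2=\pi\gamma\left[1+\frac{\sin\pi\alpha}{\pi\alpha}-\frac{16\cos^2(\pi\alpha/2)}{\pi^2(\alpha^2-1)^2}\right].
\end{equation}

This admits an independent check. In five flat dimensions the phase space of two massless particles is $m/64\pi$, so the width of $\Phi$ is $\Gamma=\lambda^2/128\pi=\gamma k$. At large $\alpha$, Eq.~\eqref{eq:R5d} tends to $\Gamma\times\pi/k$, the width times the proper time of the round trip.

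\subsection{The Resummed Damping Law}

\noindent\textbf{Result 3.} \emph{Let $g$ be the resummed propagator \eqref{eq:spec} with the self-energy \eqref{eq:Sigma5}. Fix any $\gamma>0$ and $X>1$. Set $x=\alpha X$, $y=\alpha Y$, $\theta_X=\arccos(1/X)$ and $\theta_Y=\arccos(1/Y)$. As $\alpha\to\infty$, uniformly in $Y>X$,}
\begin{equation}\label{eq:R3}
g=e^{-\frac\gamma2(\theta_Y-\theta_X)}\,g^{\rm dir}_\alpha+e^{-\frac\gamma2(\theta_Y+\theta_X)}\,g^{\rm ref}_\alpha+\frac{o(1)}p\,.
\end{equation}
\emph{Moreover $e^{i\pi\alpha}R\to e^{-\pi\gamma/2}$.}

\medskip
Both free terms in Eq.~\eqref{eq:R3} are of order $1/p$. The damping exponent of the outgoing wave, measured from its turning point, is therefore
\begin{equation}\label{eq:S}
S(z)=-\frac{\lambda^2}{256\pi k}\,\arccos\frac\alpha{pz}\,.
\end{equation}
It saturates at $-\lambda^2/512k$.

\medskip
\noindent\emph{Proof. (i) Positivity.} Regard $F$ as a function of $w=\nu^2$. By the series in Eq.~\eqref{eq:Sigma5}, $-1/F$ maps the upper half-plane to itself and is negative for $w\leq0$. Also $-wF\to1$ as $w\to i\infty$. The Herglotz representation gives
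\begin{equation}\label{eq:Herg}
F(\nu)=\int\frac{d\rho(\nu')}{\nu'^2-\nu^2}\,,
\end{equation}
with $\rho$ a probability measure on $(0,\infty)$. By linearity it is the measure in Eq.~\eqref{eq:KL}. At large real $u$,
\begin{equation}
\int d\rho\,\frac{\nu'^2}{\nu'^2+u^2}=1-u^2F(iu)=O(1/u)\,.
\end{equation}
Thus $\rho(\nu'>u)=O(1/u)$, and Result 2 applies at each $\alpha$.

\emph{(ii) Tails.} At $\nu^2=(1+i)\alpha^2$ we have $\Sigma=O(\alpha)$, hence $\alpha^2\im F=1+O(1/\alpha)$. By Eq.~\eqref{eq:Herg},
\begin{equation}\label{eq:tail}
\int d\rho\,\frac{(\nu'^2-\alpha^2)^2}{(\nu'^2-\alpha^2)^2+\alpha^4}=O(1/\alpha)\,.
\end{equation}

\emph{(iii) Limiting measure.} Every sequence $\alpha\to\infty$ has a subsequence with $\alpha\to\varphi$ modulo $2$. It suffices to prove the claim along such subsequences. Put $\nu=\alpha+s$, with $\im s>0$ fixed. Then
\begin{equation}
\int d\rho\left[\frac1{\nu-\nu'}+\frac1{\nu+\nu'}\right]=-2\nu F(\nu)\ \longrightarrow\
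m(s)=\frac1{s+\frac\gamma2\tan\frac{\pi(s+\varphi)}2}\,.
\end{equation}
The second term on the left is $O(1/\alpha)$, and $s\,m(s)\to1$ as $s\to i\infty$. By the continuity theorem for Stieltjes transforms, the distribution of $s'=\nu'-\alpha$ converges weakly to a probability measure $\rho_\infty$ with transform $m$.

\emph{(iv) Survival amplitude.} Let $A(t)=\int d\rho_\infty\,e^{-is't}$, so that $m(s)=-i\int_0^\infty dt\,e^{ist}A(t)$. At large $\im s$ the tangent equals $i+O(e^{-\pi\im s})$, and so
\begin{equation}
m(s)-\frac1{s+i\gamma/2}=O\!\left(\frac{e^{-\pi\im s}}{|s|^2}\right).
\end{equation}
Inverting the transform along $\im s=c$ gives $A(t)-e^{-\gamma t/2}=O(e^{c(t-\pi)}/c)$. Letting $c\to\infty$,
\begin{equation}\label{eq:A}
A(t)=e^{-\gamma t/2}\qquad\text{for }0\leq t\leq\pi\,,
\end{equation}
for every $\varphi$. This is the known exponential decay, up to the first recurrence, of a level coupled to an equally spaced ladder \cite{BJ}. Weak convergence at $t=\pi$ gives the limit of $R$.

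\emph{(v) The propagator.} Debye's approximation \cite[\S\S10.19--10.20]{DLMF} reads
\begin{equation}
H_\nu(y)\simeq\sqrt{\tfrac2\pi}\,(y^2-\nu^2)^{-1/4}\exp\Big[i\Big(\sqrt{y^2-\nu^2}-\nu\arccos\tfrac\nu y-\tfrac\pi4\Big)\Big].
\end{equation}
It holds as $\nu\to\infty$, uniformly for $y/\nu\geq1+\epsilon$. The $\nu$-derivative of the phase is $-\arccos(\nu/y)$. Hence, for bounded $s'$,
\begin{equation}
p\,g_{\alpha+s'}=e^{-is'(\theta_Y-\theta_X)}\,p\,g^{\rm dir}_\alpha+e^{-is'(\theta_Y+\theta_X)}\,p\,g^{\rm ref}_\alpha+o(1)\,.
\end{equation}
We use this in Eq.~\eqref{eq:KL} for $|s'|\leq K$.

On the rest of the range $\nu'\leq\alpha(1+X)/2$, Eq.~\eqref{eq:L2b} bounds $p|g_{\nu'}|$ by a constant. By step (iii), the weight of this region vanishes when $\alpha\to\infty$ and then $K\to\infty$. For $\nu'>\alpha(1+X)/2$, Eq.~\eqref{eq:L2a} gives $p|g_{\nu'}|=O(\sqrt\alpha)$, while the weight is $O(1/\alpha)$ by Eq.~\eqref{eq:tail}. This region also drops out.

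The two free terms are thus multiplied by $A(\theta_Y\mp\theta_X)$. Both arguments lie in $[0,\pi]$, so Eq.~\eqref{eq:A} gives Eq.~\eqref{eq:R3}. \hfill$\square$

\section{A Sum Rule for Warped Backgrounds}\label{se:sum}

\subsection{Positivity and Causality}

We now allow any warp factor in Eq.~\eqref{eq:metric}, on an interval that may end on branes. Only $d$-dimensional Poincar\'e invariance is kept. Fix $z_1<z_2$, let $L=z_2-z_1$, and write $g_{ij}(q)=g(q;z_i,z_j)$. We assume that $g_{12}$ is not identically zero, together with the following.

\begin{itemize}
\item[(P)] \textbf{Positivity.} Up to finitely many subtractions, $g_{ij}(q)=\int_0^\infty d\sigma_{ij}(m^2)/(m^2+q^2)$, where $\sigma_{ij}$ is a real positive semidefinite matrix measure.
\item[(C)] \textbf{Causality.} For large real $q$, $|g_{12}(q)|\leq Cq^Ne^{-qL}$ for some $C$ and $N$.
\end{itemize}

Condition (P) is the flat-space KL representation of the two fields $\Phi(\cdot,z_i)$. Condition (C) holds when the retarded function is tempered and vanishes outside the bulk light cone $t\geq\sqrt{L^2+\vec r^{\,2}}$, since $g_{12}(q)$ is its integral against $e^{-qt}$.

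The free propagator $g^{(0)}$ is the Green's function of $-\partial_z^2+V(z)+q^2$. We take $-\partial_z^2+V$ to be self-adjoint and nonnegative, with separate boundary conditions at the two ends and $V$ integrable on $[z_1,z_2]$. The timelike and spacelike optical depths are
\begin{equation}
\tau(p)=\log\left|\frac{g^{(0)}_{12}(-ip)}{g_{12}(-ip)}\right|,\qquad
\tau_E(q)=\log\left|\frac{g^{(0)}_{12}(q)}{g_{12}(q)}\right|.
\end{equation}
For $q>0$ we define the normalized average over timelike momenta
\begin{equation}
\av{f}=\frac2\pi\int_0^\infty dp\,\frac q{p^2+q^2}\,f(p)\,.
\end{equation}

\subsection{The Sum Rule}

\noindent\textbf{Result 4.} \emph{Under (P) and (C), for every $q>0$,}
\begin{equation}\label{eq:R4}
\av{|\tau|}<\infty\qquad\text{and}\qquad\av{\tau}\leq\tau_E(q)\,.
\end{equation}

\noindent\emph{Proof.} We use standard properties of the Smirnov class $N^+$ of the half-plane $\re q>0$ \cite{RR}. It is an algebra, and it contains all bounded analytic functions and all analytic functions with positive real part. If $f\in N^+$ is nonzero and real on the real axis, its boundary values satisfy $\av{\big|\log|f|\big|}<\infty$ and
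\begin{equation}\label{eq:PJ}
\log|f(q)|\leq\eta\,q+\av{\log|f|}\,,\qquad
\eta=\limsup_{u\to+\infty}\frac{\log|f(u)|}u\leq0\,.
\end{equation}

\emph{Dressed propagator.} For a finite positive measure $\sigma$, the function $q\int d\sigma/(m^2+q^2)$ has positive real part. The functions $q$ and $1/q$ do as well. By (P), $g_{12}$ is a polynomial in functions of these types, so $g_{12}\in N^+$. By (C) it has $\eta\leq-L$, and Eq.~\eqref{eq:PJ} gives
\begin{equation}\label{eq:low}
\av{\log|g_{12}|}\geq\log|g_{12}(q)|+qL\,.
\end{equation}

\emph{Free propagator.} Let $\chi$ solve the free equation with $\chi(z_1)=0$ and $\chi'(z_1)=1$:
\begin{equation}\label{eq:Volterra}
\chi(z)=\frac{\sinh q(z-z_1)}q+\int_{z_1}^zdu\,\frac{\sinh q(z-u)}q\,V(u)\chi(u)\,.
\end{equation}
Since $|\sinh(q\ell)/q|\leq\ell e^{\ell\re q}$, Gr\"onwall's inequality shows that $e^{-qL}\chi(z_2)$ is bounded in the half-plane.

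Let $\psi$ be the free solution obeying the IR boundary condition. Let $g^D$ be the Green's function on $z>z_1$ with a Dirichlet condition at $z_1$. Then $g^{(0)}_{12}=g^{(0)}_{11}\,\psi(z_2)/\psi(z_1)$ and $g^D_{22}=\chi(z_2)\psi(z_2)/\psi(z_1)$, so that
\begin{equation}\label{eq:fact}
\frac{e^{-qL}}{g^{(0)}_{12}}=\frac{q^2\,e^{-qL}\chi(z_2)}{\big(q\,g^{(0)}_{11}\big)\big(q\,g^D_{22}\big)}\,.
\end{equation}
Each factor in the denominator is $q$ times a diagonal Green's function of a nonnegative operator. It therefore has positive real part, and so does its reciprocal. Hence Eq.~\eqref{eq:fact} lies in $N^+$, and Eq.~\eqref{eq:PJ} gives
\begin{equation}\label{eq:up}
\av{\log|g^{(0)}_{12}|}\leq\log|g^{(0)}_{12}(q)|+qL\,.
\end{equation}
Both averages converge absolutely. Subtracting Eq.~\eqref{eq:low} from Eq.~\eqref{eq:up} proves Eq.~\eqref{eq:R4}. \hfill$\square$

\subsection{Consequences}

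\begin{itemize}
\item \textbf{No background has $\tau\geq c\,p^n$ at all large $p$, with $c>0$ and $n\geq1$.} The average in Eq.~\eqref{eq:R4} would diverge. This includes the linear law of \cite{F19,CFT} and the quadratic and quartic laws of \cite{CF}.

\item \textbf{The threshold $n=1$ is optimal under (P) and (C).} For $0<n<1$, let $\kappa=q+c\,q^n$ and
\begin{equation}
g=\frac{e^{-\kappa|z-z'|}}{2\kappa}=\int\frac{dk_z}{2\pi}\,\frac{e^{ik_z(z-z')}}{k_z^2+\kappa^2}\,.
\end{equation}
As a function of $q^2$, $\kappa^2$ preserves the upper half-plane and is positive on the positive axis. Each $1/(k_z^2+\kappa^2)$ thus has a positive spectral density, which gives (P). Condition (C) is evident. Relative to the free case $c=0$, one finds $\tau\sim cL\cos(\pi n/2)\,p^n$.

\item \textbf{In exact AdS the bound is uniform in both endpoints.} In a unitary causal theory, let $Z=\rho(\{\alpha\})>0$. Since $g_\nu(q)>0$, we have $g(q)\geq Zg_\alpha(q)$, and so
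\begin{equation}
\av{\tau}\leq-\log Z\qquad\text{for all }q,\ z,\ z'\,.
\end{equation}
\end{itemize}

\subsection{EFT Censorship}

An EFT predicts $\tau$ only below some momentum $P$. The higher momenta can be eliminated from the sum rule.

\medskip
\noindent\textbf{Result 5.} \emph{Assume (C), and (P) without subtractions. For all $q,P>0$,}
\begin{equation}\label{eq:R5}
\av{\tau\,\Theta(P-p)}\leq\tau_E(q)+\omega\log\frac{16\,Q}{\omega^6}\,,
\end{equation}
\emph{where}
\begin{equation}
\omega=\frac2\pi\arctan\frac qP\,,\qquad
Q=B\,\frac{\sqrt{g_{11}(q)\,g_{22}(q)}}{q\,g^{(0)}_{11}(q)\,g^D_{22}(q)}\,,\qquad
B=\sup_{p>P}\,p\,|\chi(z_2)|\,.
\end{equation}

\noindent\emph{Proof.} At timelike momentum, Eq.~\eqref{eq:Volterra} gives $B\leq\exp(\int_{z_1}^{z_2}|V|/P)<\infty$. Note also that $\omega=\av{\Theta(p-P)}$.

Let $f$ have nonnegative real part and be real on the real axis. Then $|f|^{1/2}\leq\sqrt2\,\re f^{1/2}$. A nonnegative harmonic function dominates the Poisson average of its boundary values, so
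\begin{equation}\label{eq:Kol}
\av{|f|^{1/2}}\leq\sqrt{2f(q)}\,.
\end{equation}
For any $f$, concavity of the logarithm gives
\begin{equation}\label{eq:Jen}
\av{\Theta(p-P)\log|f|}\leq2\omega\log\frac{\av{|f|^{1/2}}}\omega\,.
\end{equation}

Define $f_{ij}(q')=q'g_{ij}(q')\big/\big(q\sqrt{g_{ii}(q)g_{jj}(q)}\big)$. By (P), the functions $f_\pm=f_{11}+f_{22}\pm2f_{12}$ have nonnegative real part. They satisfy $f_+(q)+f_-(q)=4$ and $f_{12}=(f_+-f_-)/4$. Eq.~\eqref{eq:Kol} then gives $\av{|f_{12}|^{1/2}}\leq2$.

Let $f_0$ and $f_D$ be the reciprocals of $q'g^{(0)}_{11}(q')$ and $q'g^D_{22}(q')$, normalized to $1$ at $q'=q$. Each obeys Eq.~\eqref{eq:Kol} with right-hand side $\sqrt2$. By Eq.~\eqref{eq:fact}, $e^{-\tau}\leq Q\,|f_{12}f_0f_D|$ for $p>P$. Applying Eq.~\eqref{eq:Jen} to the three factors,
\begin{equation}
-\av{\tau\,\Theta(p-P)}\leq\omega\log\left(Q\cdot\frac4{\omega^2}\cdot\frac2{\omega^2}\cdot\frac2{\omega^2}\right).
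\end{equation}
Adding Eq.~\eqref{eq:R4} gives Eq.~\eqref{eq:R5}. \hfill$\square$

\medskip
The UV completion enters the last term of Eq.~\eqref{eq:R5} only through $\log(g_{11}g_{22})$, with a coefficient of order $q/P$. The free quantities in $Q$ contain no factor $e^{\pm qL}$. In a slice of AdS, for instance, $p|\chi(z_2)|\leq|h_\alpha(pz_1)h_\alpha(pz_2)|$, so $B$ is at most a power of the ratios of scales.

Ref.~\cite{CF} proposes $\tau=(p/p_*)^2$ up to $Pz_2\sim\Lambda/k$, with $P/p_*\propto\sqrt{\Lambda/k}$, and extends this to truncated and deformed backgrounds. Inserting this law into Eq.~\eqref{eq:R5} at $q=p_*$ gives
\begin{equation}
\tau_E(p_*)\geq\frac2\pi\,\frac P{p_*}-1-\omega\log\frac{16\,Q}{\omega^6}\,,\qquad\omega\leq\frac{2p_*}{\pi P}\,.
\end{equation}
If $Q$ grows at most as a power of $\Lambda/k$, the right-hand side grows as $\sqrt{\Lambda/k}$. The spacelike propagator would then be exponentially smaller than its tree-level value, at a momentum parametrically below the cutoff. Under these assumptions, the proposed censorship is incompatible with a perturbative spacelike propagator.

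\section{Conclusions}\label{se:con}

Loops attenuate a scalar wave in AdS by a finite amount. The optical depth to the horizon is given by Eq.~\eqref{eq:tauinf}, and the loss in a round trip by Eq.~\eqref{eq:R2}. For the heavy field of Sec.~\ref{se:abs}, the resummed Born series reproduces the flat-space law \eqref{eq:flat} in the proper time of the radial geodesic. Without the AdS isometries, the attenuation is still limited by Eqs.~\eqref{eq:R4} and \eqref{eq:R5}.

\subsection{Possible Implications and Future Directions}

Arguments that decouple an IR brane through exponential damping in the AdS bulk \cite{BFT,CFT,CF} need to be revisited. Our bounds do not forbid Kaluza--Klein modes from acquiring widths, or from merging near the warped-down cutoff. They indicate that such effects must be traced to the brane or the deformation that breaks the isometries.

Two limitations remain. In backgrounds other than exact AdS we bound averages of $\tau$, so strong absorption in narrow bands of momentum is not excluded. With dynamical gravity, $\Phi$ at a fixed coordinate position is not gauge invariant, and a suitable observable must be chosen before positivity can be invoked.

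\appendix
\section{Uniform Bounds on Bessel Functions}\label{app:Bessel}

\subsection{Complex Order}\label{app:complex}

We prove Eq.~\eqref{eq:L1}. Constants depend only on $b$ and $y_0$. In the half-strip, $|\Gamma(\nu+\frac12)|\geq\Gamma(\nu_r+\frac12)/\sqrt{\cosh\pi b}$ \cite[Eq.~5.6.7]{DLMF}. The bound on $J_\nu$ follows by taking absolute values in Poisson's integral,
\begin{equation}
J_\nu(x)=\frac{(x/2)^\nu}{\sqrt\pi\,\Gamma(\nu+\frac12)}\int_{-1}^1dt\,(1-t^2)^{\nu-1/2}e^{ixt}\,.
\end{equation}

For $h_\nu$ we use Hankel's integral \cite[\S6.12]{Watson},
\begin{equation}
h_\nu(y)=\frac1{\Gamma(\nu+\frac12)}\int_0^\infty du\,e^{-u}u^{\nu-1/2}\left(1+\frac{iu}{2y}\right)^{\nu-1/2}.
\end{equation}
For $t\geq0$, bounding the $t$-derivative gives
\begin{equation}
\big|(1+it)^{\nu-1/2}-1\big|\leq e^{\pi b/2}\,|\nu-\tfrac12|\;t\,(1+t)^{\max(\nu_r-3/2,\,0)}\,.
\end{equation}
If $\nu_r\leq\frac32$, this yields $|h_\nu-1|\leq C/y$, as required. If $\nu_r>\frac32$, we use $y\geq y_0$ to obtain
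\begin{equation}
|h_\nu(y)-1|\leq\frac{C\,\nu_r\,(2y_0)^{-\nu_r}}{y\,\Gamma(\nu_r+\frac12)}\int_0^\infty du\,e^{-u}u^2\,[u(u+2y_0)]^{\nu_r-3/2}\,.
\end{equation}
Both $u^2$ and $u(u+2y_0)$ are at most $(u+y_0)^2$, so the integral is at most $e^{y_0}\Gamma(2\nu_r)$. The duplication formula $2\nu_r\Gamma(2\nu_r)=4^{\nu_r}\Gamma(\nu_r+\frac12)\Gamma(\nu_r+1)/\sqrt\pi$ then gives Eq.~\eqref{eq:L1}.

\subsection{Real Order}\label{app:real}

Nicholson's formula implies $|H_\nu(x)|^2\leq2/(\pi x)$ for $0\leq\nu\leq\frac12$, and $|H_\nu(x)|^2\leq\frac2\pi(x^2-\nu^2)^{-1/2}$ for $x>\nu\geq\frac12$ \cite[\S13.74]{Watson}. Together with $|J_\nu|\leq|H_\nu|$, this gives Eq.~\eqref{eq:L2b}.

For Eq.~\eqref{eq:L2a}, start from the classical integrals \cite[\S\S6.22, 13.7]{Watson}
\begin{align}
I_\nu(u)K_\nu(u')&=\frac12\int_0^\infty\frac{dt}t\,e^{-t/2-(u^2+u'^2)/2t}\,I_\nu(uu'/t)\,,\qquad0<u<u'\,,\\
I_\nu(s)&=\frac1\pi\int_0^\pi d\theta\,e^{s\cos\theta}\cos\nu\theta-\frac{\sin\pi\nu}\pi\int_0^\infty d\xi\,e^{-s\cosh\xi-\nu\xi}\,.
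\end{align}
Insert the second into the first. The $t$ integrals give functions $K_0$. Continuing to timelike momentum,
\begin{equation}
J_\nu(x)H_\nu(y)=\frac1\pi\int_0^\pi d\theta\,H_0(r_\theta)\cos\nu\theta-\frac{\sin\pi\nu}\pi\int_0^\infty d\xi\,H_0(\tilde r_\xi)\,e^{-\nu\xi}\,,
\end{equation}
where $r_\theta^2=x^2+y^2-2xy\cos\theta\geq y^2\sin^2\theta$ and $\tilde r_\xi^2=x^2+y^2+2xy\cosh\xi\geq y^2$. The bound on $H_0$ above and $|\sin\pi\nu|\leq\pi\nu$ give
\begin{equation}
|J_\nu(x)H_\nu(y)|\leq\sqrt{\frac2{\pi y}}\left(1+\frac1\pi\int_0^\pi\frac{d\theta}{\sqrt{\sin\theta}}\right),
\end{equation}
which is Eq.~\eqref{eq:L2a}.

\begin{thebibliography}{99}
\bibitem{APR} N.~Arkani-Hamed, M.~Porrati and L.~Randall, \emph{Holography and phenomenology}, hep-th/0012148.
\bibitem{F19} S.~Fichet, \emph{Opacity and effective field theory in anti-de Sitter backgrounds}, Phys.\ Rev.\ D 100 (2019) 095002, arXiv:1905.05779.
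\bibitem{BFT} P.~Brax, S.~Fichet and P.~Tanedo, \emph{The warped dark sector}, arXiv:1906.02199.
\bibitem{CFT} A.~Costantino, S.~Fichet and P.~Tanedo, \emph{Effective field theory in AdS: continuum regime, soft bombs, and IR emergence}, arXiv:2002.12335.
\bibitem{CF} A.~Costantino and S.~Fichet, \emph{Opacity from loops in AdS}, JHEP 02 (2021) 089, arXiv:2011.06603.
\bibitem{DF} D.~W.~D\"usedau and D.~Z.~Freedman, \emph{Lehmann spectral representation for anti-de Sitter quantum field theory}, Phys.\ Rev.\ D 33 (1986) 389.
\bibitem{BEGMP} J.~Bros, H.~Epstein, M.~Gaudin, U.~Moschella and V.~Pasquier, \emph{Anti de Sitter quantum field theory and a new class of hypergeometric identities}, arXiv:1107.5161.
\bibitem{FK} A.~L.~Fitzpatrick and J.~Kaplan, \emph{Analyticity and the holographic S-matrix}, JHEP 10 (2012) 127, arXiv:1111.6972.
\bibitem{CDK} D.~Carmi, L.~Di~Pietro and S.~Komatsu, \emph{A study of quantum field theories in AdS at finite coupling}, JHEP 01 (2019) 200, arXiv:1810.04185.
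\bibitem{F21} S.~Fichet, \emph{Dressing in AdS and a conformal Bethe--Salpeter equation}, arXiv:2106.04604.
\bibitem{BBMS} M.~Ba\~nados, E.~Bianchi, I.~Mu\~noz and K.~Skenderis, \emph{Bulk renormalization and the AdS/CFT correspondence}, arXiv:2208.11539.
\bibitem{PW} R.~Paley and N.~Wiener, \emph{Fourier Transforms in the Complex Domain}, AMS (1934).
\bibitem{Rozanov} K.~N.~Rozanov, \emph{Ultimate thickness to bandwidth ratio of radar absorbers}, IEEE Trans.\ Antennas Propag.\ 48 (2000) 1230.
\bibitem{Lebedev} N.~N.~Lebedev, \emph{Special Functions and Their Applications}, Dover (1972), Ch.~5.
\bibitem{BJ} M.~Bixon and J.~Jortner, J.\ Chem.\ Phys.\ 48 (1968) 715; G.~C.~Stey and R.~W.~Gibberd, Physica 60 (1972) 1.
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, dlmf.nist.gov.
\bibitem{RR} M.~Rosenblum and J.~Rovnyak, \emph{Topics in Hardy Classes and Univalent Functions}, Birkh\"auser (1994), Chs.~4--6.
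\bibitem{Watson} G.~N.~Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press (1944).
\end{thebibliography}

\end{document}
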